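\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\bk}{\mathbf k}
\newcommand{\fg}{\mathfrak f}
\newcommand{\sg}{\mathfrak s}
\newcommand{\Dg}{\mathfrak D}
\newcommand{\calo}{\mathcal O}
\newcommand{\calt}{\mathcal T}
\newcommand{\cald}{\mathcal D}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ $\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf $d^N=0$ over the cyclotomic integers}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dubois-Violette expressed the generalized cohomology of the $N$-complexes of a cosimplicial module through its ordinary cohomology, assuming that $[N]_q=0$ and that $[1]_q,\dots,[N-1]_q$ are invertible. We remove the invertibility by using divided powers of the $N$-differentials. Over any ring in which $q$ is a root of the $N$-th cyclotomic polynomial we compute the resulting cohomology completely. It is the direct sum of the known answer and of ordinary cohomology groups with torsion coefficients, whose multiplicities are given by a rational function. We also show that the statement without divided powers is false whenever invertibility fails.
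\end{abstract}

\section{Introduction}

Our purpose is to compute the generalized cohomology of cosimplicial modules at a root of unity when the $q$-numbers are not invertible. In all that follows $\bk$ is a commutative unital ring, $q$ is an invertible element of $\bk$ and $N\geq 2$ is an integer. We write $[n]=1+q+\dots+q^{n-1}$, and $\Phi_n$ denotes the $n$-th cyclotomic polynomial. Each of the following assumptions implies the next:
\[
\begin{array}{ll}
(A_1) & [N]=0\mbox{ and } [1],\dots,[N-1]\mbox{ are invertible},\\
(A_\Phi) & \Phi_N(q)=0,\\
(A_0) & [N]=0.
\end{array}
\]
Under $(A_0)$, Dubois-Violette \cite{DV} attaches to a cosimplicial module $E$ and to each $p\in\mathbb N$ an $N$-complex $(E_p,d_p)$, where $E_p=\oplus_{n\geq p-1}E^n$. Its generalized cohomology is $H_{(m)}=\ker d_p^m/\im d_p^{N-m}$, $1\leq m\leq N-1$. His main computation \cite[Theorem 3]{DV} states that under $(A_1)$ one has $H^{a+p-1}_{(m)}\simeq\mathcal M_a(E)$ for $a\geq1$, where
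\begin{equation}\label{main}
\mathcal M_a(E)=\begin{cases}
H^{2r+p-1}(E)&\mbox{if } a=Nr,\\
H^{2r+p}(E)&\mbox{if } a=Nr+N-m,\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
The case $q=1$, $N$ prime, of simplicial complexes goes back to Mayer \cite{May} and Spanier \cite{Spa}. The $q$-differential $d_0$ appears in Kapranov \cite{Kapr}, and the case of Hochschild homology is due to Kassel and Wambst \cite{KW}. All the results of this kind known to us assume $(A_1)$. When $N$ is not prime this excludes the ring $\mathbb Z[e^{2i\pi/N}]$, and every field whose characteristic divides $N$.

In Section 2 we define, under $(A_\Phi)$, groups $H_{[m]}$ for $N$-complexes with divided powers. They are subquotients of the $H_{(m)}$, and they are equal to the $H_{(m)}$ under $(A_1)$. Treating $N$-complexes as modules over a Frobenius algebra is the point of view of Khovanov and Qi \cite{Kho}, \cite{Qi}.

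In Section 3 we compute certain Tor modules over the truncated algebra of $q$-divided powers. They will be the universal coefficients of the theory. The homology of the untruncated algebra with trivial coefficients was studied by Markaryan \cite{Mar} and Callegaro \cite{Cal} in connection with braid groups. We need coefficients in ideals, and we use a resolution of Tate \cite{Tate}.

In Section 4 we show that every $d_p$ has divided powers and we prove the main result, Theorem 2. It gives $H_{[m]}(E_p)$ in closed form for all $N$, $m$, $p$, in all degrees, over every ring satisfying $(A_\Phi)$. The answer is (\ref{main}) plus explicit summands which vanish under $(A_1)$, so the result of \cite{DV} is a special case. We also determine exactly when these summands vanish.

In Section 5 we return to the groups $H_{(m)}$. We show that (\ref{main}) fails for them as soon as $(A_1)$ fails, and that over the cyclotomic integers $H_{[m]}$ is their largest quotient vanishing on acyclic modules. Assuming only $(A_0)$, we compute the $H_{(m)}$ themselves outside two congruence classes of degrees. We do not obtain a closed formula for $H_{(m)}$ in those two classes.

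\section{$N$-complexes with divided powers}

Let $\Gamma$ be the algebra of $q$-divided powers. It is the free $\bk$-module with basis $x^{(a)}$, $a\in\mathbb N$, and its product is given by the $q$-binomial coefficients:
\[
x^{(a)}x^{(b)}=\qb{a+b}{a}x^{(a+b)}.
\]
We give $x^{(a)}$ the {\sl weight} $a$. By a $\Gamma$-module we mean a graded module $M=\oplus_{a\geq0}M_a$. Since $(x^{(1)})^n=[n]!\,x^{(n)}$, under $(A_0)$ every $\Gamma$-module is an $N$-complex with $N$-differential $x^{(1)}$. A $\Gamma$-module is {\sl induced} if it is isomorphic to $\Gamma\otimes W$ for a graded $\bk$-module $W$. The next lemma plays the role of \cite[Lemma 5]{DV}.

\begin{lemma}\label{weyl}
Let $M$ be a $\Gamma$-module with a $\bk$-linear endomorphism $h$ of weight $-1$ such that $hx^{(n)}=x^{(n)}h+q^ax^{(n-1)}$ on $M_a$ for all $n\geq1$ and $a\geq 0$. Then $M\simeq\Gamma\otimes\ker h$.
\end{lemma}

\begin{proof}
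Set $W=\ker h$ and assume that $\Gamma\otimes W\to M$ is bijective in weight $a-1$. For $w\in W_b$ one has $hx^{(n)}w=q^bx^{(n-1)}w$. Hence the composite
\[
\oplus_{n\geq1}\,x^{(n)}\otimes W_{a-n}\longrightarrow M_a\stackrel{h}{\longrightarrow}M_{a-1}
\]
is bijective. Its source is therefore mapped isomorphically onto a complement of $W_a$ in $M_a$, which gives the assertion in weight $a$.
\end{proof}

For the rest of this section assume $(A_\Phi)$. Let $\zeta=e^{2i\pi/N}$ and $R=\mathbb Z[\zeta]$, so that $\bk$ is an $R$-algebra through $\zeta\mapsto q$. In the domain $R$ one has $[n+N]=[n]$, $[N-n]=-\zeta^{-n}[n]$, and $[a]!\neq0$ for $a<N$. It follows that, for $0\leq a,b<N$,
\begin{equation}\label{bin}
\qb{a+b}{a}=0\ \mbox{ if } a+b\geq N,\qquad \qb{N-1}{a}\in R^\times,\qquad \qb{Nr+a}{a}=1 .
\end{equation}
By the first relation, $A=\oplus_{a<N}Rx^{(a)}$ is an algebra, and it acts on every $\Gamma$-module. By the second, the coefficient of $x^{(N-1)}$ in a product is a perfect pairing, so $A\simeq\Hom_R(A,R)$ as $A$-modules. By the third, every induced $\Gamma$-module is of the form $A\otimes_RW'$ as an $A$-module.

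Let $I_c=\oplus_{c\leq a<N}Rx^{(a)}$. This is an ideal of $A$, and $R=A/I_1$. For an $A$-module $M$ and $1\leq m\leq N-1$ we set
\[
Z_{[m]}(M)=\bigcap_{j=m}^{N-1}\ker x^{(j)},\qquad
B_{[m]}(M)=\sum_{j=N-m}^{N-1}\im x^{(j)},\qquad
H_{[m]}=Z_{[m]}/B_{[m]} .
\]
The quotient makes sense because $I_mI_{N-m}=0$. With $Z_{(m)}=\ker (x^{(1)})^m$ and $B_{(m)}=\im (x^{(1)})^{N-m}$ one has
\begin{equation}\label{incl}
B_{(m)}\subset B_{[m]}\subset Z_{[m]}\subset Z_{(m)} .
\end{equation}
Under $(A_1)$ the two outer inclusions are equalities, so that $H_{[m]}=H_{(m)}$.

\begin{lemma}\label{complete}
For each $m$ there is a cochain complex $\calt$ of finitely generated graded free $A$-modules with the following properties.\\
$(i)$ $H^0(\calt\otimes_AM)=H_{[m]}(M)$, naturally in $M$.\\
$(ii)$ $\calt\otimes_AM$ is acyclic if $M$ is a direct summand of an induced $\Gamma$-module.\\
$(iii)$ $\calt^0=A$. For $i\geq1$, $\calt^{-i}$ is generated in weights $\geq i$ and $\calt^i$ in weights $<0$.\\
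$(iv)$ For $a\geq1$ the complex $U_a=(\calt\otimes_AR)_a$ lies in degrees $-a,\dots,-1$, and $H^{-i}(U_a)=\Tor^A_{i-1}(I_{N-m},R)_a$.
\end{lemma}

\begin{proof}
Let $F(c)$ be the free resolution of $A/I_c$ given by $F_0(c)=A$ and by the normalized bar resolution of $I_c$, that is $F_i(c)=A\otimes_R I_1^{\otimes(i-1)}\otimes_R I_c$ for $i\geq1$. Set $\calt^{-i}=F_i(N-m)$ and $\calt^i=\Hom_A(F_i(m),A)$ for $i\geq0$. The two halves agree in degree $0$. After tensoring with $M$, the map leaving degree $0$ is $y\mapsto(x^{(j)}y)_{m\leq j<N}$, and the map entering it has image $I_{N-m}M$. So $\calt$ is a complex, and $(i)$, $(iii)$, $(iv)$ hold.

The complex $\calt$ is exact in negative degrees by construction. It is exact in positive degrees because $\Hom_A(-,A)\simeq\Hom_R(-,R)$ and the resolution $F(m)$ splits over $R$. It is exact in degree $0$ because, for $a<N-m$, the element $x^{(N-1-a)}$ of $I_m$ sends $x^{(a)}$ to a generator of $A_{N-1}$. An exact complex of projective modules over the Dedekind ring $R$ is contractible. Hence $\calt\otimes_A(A\otimes_RW')$ is acyclic, which proves $(ii)$.
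\end{proof}

\section{The universal coefficients}

In this section $q=\zeta$, and we compute $\Tor^A(I_c,R)$ for $1\leq c\leq N-1$. Let $\Dg$ be the set of divisors $b$ of $N$ such that $1<b<N$ and $N/b$ is a power of a prime. This prime is denoted by $\pi=\pi(b)$. Let $\up cb$ be the least multiple of $b$ which is $\geq c$. For $b\in\Dg$ set
\[
G_b=\frac1{1-t^2z^N}\prod_{\substack{b'=b\pi^i<N\\ i\geq1}}\frac{1+tz^{b'}}{1-t^2z^{b'}} .
\]
If moreover $b\nmid c$, let $\lambda_b$ be the product of the $\Phi_{b'}(\zeta)$ over the integers $b'=b/\pi^i>1$, $i\geq 0$, such that $\up c{b'}=\up cb$. Let $\epsilon_b=0$ if $\pi b$ divides $\up cb$, and $\epsilon_b=1$ otherwise. Using a formal symbol $\langle\tau\rangle$ for each $\tau\in R$, define
\begin{equation}\label{Q}
Q_c=\sum_{b\in\Dg,\ b\nmid c}G_b\left(\frac{t^2z^b\,(z^c+tz^{\up cb})}{1-t^2z^b}\,\langle\Phi_b(\zeta)\rangle+\epsilon_b\,tz^{\up cb}\,\langle\lambda_b\rangle\right).
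\end{equation}
We write $\nu_c(i,a,\tau)\in\mathbb N$ for the coefficient of $t^iz^a\langle\tau\rangle$ in $Q_c$.

\begin{proposition}\label{tor}
For $i,a\geq 1$ one has
\[
\Tor^A_{i-1}(I_c,R)_a\simeq R^{\,e}\oplus\bigoplus_\tau(R/\tau)^{\nu_c(i,a,\tau)},
\]
where $e=1$ if $(i,a)$ is of the form $(2r,Nr)$ or $(2r+1,Nr+c)$, and $e=0$ otherwise.
\end{proposition}

The proof is local and needs two lemmas. Fix a maximal ideal $\mathfrak p$ of $R$, of residue characteristic $\pi$, and let $\calo=R_{\mathfrak p}$. Let $b_1<\dots<b_{s-1}$ be the elements $b$ of $\Dg$ with $\pi(b)=\pi$ (there may be none). Set $b_0=1$, $b_s=N$ and $n_i=b_{i+1}/b_i$. Thus $n_i=\pi$ for $1\leq i\leq s-1$.

The order of $\zeta$ modulo $\mathfrak p$ is the prime-to-$\pi$ part $N'$ of $N$. So $\Phi_b(\zeta)\in\mathfrak p$ if and only if $b=N'\pi^i$ for some $i\geq0$. For $1<b<N$ this means that $b$ is one of $b_1,\dots,b_{s-1}$.

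Let $e_i=x^{(b_i)}$ for $i<s$. If $a=\sum a_ib_i<N$ with $0\leq a_i<n_i$, write $e^a=\prod e_i^{a_i}$. The description of divided powers by digits is standard, see \cite{Cal}, \cite{NS}.

\begin{lemma}\label{digits}
The monomial $e^a$ is a unit of $\calo$ times $x^{(a)}$. One has $e_{s-1}^{n_{s-1}}=0$ and $e_i^{n_i}=\tau_ie_{i+1}$ for $i\leq s-2$, where $\tau_i$ is a unit times $\Phi_{b_{i+1}}(\zeta)$. Moreover $\tau_0\cdots\tau_{i-1}$ divides $\tau_i$ for $1\leq i\leq s-2$.
\end{lemma}

\begin{proof}
The exponent of $\Phi_b$ in $[a]!$ is $\lfloor a/b\rfloor$ for $b>1$. Hence no $\Phi_{b_j}$, $j\geq 1$, occurs in $[a]!/\prod[b_i]!^{a_i}$, and only $\Phi_{b_{i+1}}$ occurs, once, in $[b_{i+1}]!/[b_i]!^{n_i}$. This gives the first two assertions.

For the last one let $y=\zeta^{b_i}$. It is a root of unity of order a positive power of $\pi$, so $y-1$ divides $\pi$. Up to units, $\tau_0\cdots\tau_{i-1}$ is $[b_i]$, which divides $y-1$. Up to a unit, $\tau_i$ is $1+y+\dots+y^{\pi-1}$, which is congruent to $\pi$ modulo $y-1$.
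\end{proof}

Following Tate \cite{Tate}, we adjoin variables to $A_{\mathfrak p}$ for $0\leq i<s$. The variable $\xi_i$ is exterior, of homological degree 1 and weight $b_i$. The variable $\eta_i$ has ordinary divided powers $\eta_i^{(r)}$, homological degree 2 and weight $b_{i+1}$. We obtain a differential graded algebra $P$ with
\[
\partial\xi_i=e_i,\qquad \partial\eta_i^{(r)}=\omega_i\eta_i^{(r-1)},\qquad \omega_i=e_i^{n_i-1}\xi_i-\tau_i\xi_{i+1},
\]
where the last term is omitted for $i=s-1$.

Let $P_i$ be the subalgebra on the $e_j,\xi_j,\eta_j^{(r)}$ with $j\geq i$, so that $P_0=P$ and $P_s=\calo$. Let $\bar\partial$ be the differential obtained by setting all the $e_j$ to zero. Let $V_i$ be the $\calo$-span of the monomials in the $\eta_j$, $j\geq i$, and the $\xi_j$, $j>i$, with differential $\bar\partial$. All weights in $V_i$ are multiples of $b_{i+1}$.

We write $X[k](\mu)$ for the complex $X$ with homological degrees raised by $k$ and weights raised by $\mu$. Let $C(\lambda)$ be the complex $\calo\stackrel{\lambda}{\to}\calo$ in homological degrees $1,0$. For $i\leq s-2$ one has a decomposition of complexes
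\begin{equation}\label{V}
V_i=V_{i+1}\oplus V_i^+,\qquad V_i^+\cong\bigoplus_{r\geq1}C(\tau_i)[2r-1](rb_{i+1})\otimes V_{i+1},
\end{equation}
where the $r$-th summand is spanned by $\eta_i^{(r)}V_{i+1}$ and $\xi_{i+1}\eta_i^{(r-1)}V_{i+1}$.

Let $\mu\in\{0,\dots,N\}$ be a multiple of $b_i$ and let $\lambda\in\calo$, with $\lambda=0$ if $\mu=0$. Consider the subcomplex
\[
T_i(\mu,\lambda)=(P_i\cap I_\mu P)+\lambda\,e^{\mu-b_i}\xi_iV_i\ \subset P_i .
\]
In the next lemma and its application, $\simeq$ denotes quasi-isomorphism.

\begin{lemma}\label{rec}
$(a)$ If $b_{i+1}\nmid\mu$, then $T_i(\mu,\lambda)\simeq X(\mu)\oplus T_i(\up\mu{b_{i+1}},1)$, where $X=V_i$ if $\lambda=0$ and $X=C(\lambda)\otimes V_i$ otherwise.\\
$(b)$ If $b_{i+1}\mid\mu$, then $T_i(\mu,0)\simeq T_{i+1}(\mu,0)$.\\
$(c)$ If $b_{i+1}\mid\mu$, $\lambda\neq0$ and $i\leq s-2$, then $T_i(\mu,\lambda)\simeq T_{i+1}(\mu,\lambda\tau_i)\oplus V_i^+[1](\mu)$.\\
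$(d)$ If $\lambda\neq0$, then $T_{s-1}(N,\lambda)\cong V_{s-1}[1](N)$, with zero differential.
\end{lemma}

\begin{proof}
For a subcomplex $T$ of $P_i$ write $T=T'\oplus T''$, where $T''$ is the part of weight divisible by $b_{i+1}$ and $T'$ is the remaining part.

A basis of $P_i'$ consists of the $e^aw$ and $e^{a-b_i}\xi_iw$, where $w$ is a monomial of $V_i$, $b_i\mid a$ and $b_{i+1}\nmid a$. The elements with $a>\mu$ span a subcomplex $Y$. Modulo terms containing $\xi_i$ one has $\partial(e^{a-b_i}\xi_iw)=e^aw$. So $Y=Y_1\oplus\partial Y_1$, where $Y_1$ is spanned by the elements containing $\xi_i$, and $Y$ is acyclic.

If $b_{i+1}\mid\mu$, then $T_i(\mu,\lambda)'=Y$ is acyclic. Otherwise
\[
T_i(\mu,\lambda)'/Y=e^\mu V_i\oplus\lambda e^{\mu-b_i}\xi_iV_i\cong X(\mu),
\]
and comparison of bases gives $T_i(\mu,\lambda)''=T_i(\up\mu{b_{i+1}},1)''$. This proves $(a)$.

Assume now that $b_{i+1}\mid\mu$. Put $\theta=e_i^{n_i-1}\xi_i$, $\eta=\eta_i$ and $T=T_{i+1}(\mu,0)$. Let $\Theta$ be the complex spanned by the $\eta^{(r)}$ and the $\omega_i\eta^{(r)}$. It is the direct sum of $\calo$ and of a contractible complex $\Theta_+$. One has
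\[
T_i(\mu,0)''=\bigoplus_r\eta^{(r)}(T\oplus\theta T)=T\otimes\Theta,
\]
which gives $(b)$. Assertion $(d)$ is immediate from the definitions.

For $(c)$ put $\xi=\xi_{i+1}$ and $u=e^{\mu-b_{i+1}}$. The quotient of $T_i(\mu,\lambda)''$ by the acyclic subcomplex $T\otimes\Theta_+$ is the module $T\oplus\lambda\theta uV_i$. In this quotient, for $y\in T$, one has $\theta y=\tau_i\xi y$, and $\eta^{(r)}y=\eta^{(r)}\theta y=0$ if $r\geq1$. For $w\in V_{i+1}\oplus\xi V_{i+1}$ set $y(w)=\partial(uw)-u\bar\partial w$, which lies in $T$. Since $\partial\theta=\tau_ie_{i+1}$ and $\theta\omega_i=-\tau_i\theta\xi$, one has
\[
\partial(\theta u\eta^{(r)}w)=-\theta u\,\bar\partial(\eta^{(r)}w)+\eta^{(r)}\big(\tau_ie_{i+1}uw-\theta y(w)\big).
\]
In the quotient the last term is zero if $r\geq1$. If $r=0$ it equals
\[
\tau_i\big(e_{i+1}uw-\xi y(w)\big)=\tau_i\,y(\xi w),
\]
which is zero for $w\in\xi V_{i+1}$. The quotient is therefore the direct sum of the subcomplexes $\lambda\theta uV_i^+\cong V_i^+[1](\mu)$ and $T\oplus\lambda\theta uV_{i+1}$. The identity of $T$, together with $\lambda\theta uw\mapsto\lambda\tau_iu\xi w$, is an isomorphism of the second one onto $T_{i+1}(\mu,\lambda\tau_i)$.
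\end{proof}

\noindent{\bf Proof of Proposition \ref{tor}.}
Lemma \ref{rec}$(b)$ with $\mu=0$ shows that $P$ is a free resolution of $\calo$ over $A_{\mathfrak p}$. So $\Tor^A(I_c,R)_{\mathfrak p}$ is the homology of $T_0(c,0)$. Let $j_0<s$ be the largest index with $b_{j_0}\mid c$. By $(b)$ and $(a)$,
\[
T_0(c,0)\simeq V_{j_0}(c)\oplus T_{j_0}(\up c{b_{j_0+1}},1).
\]
We now increase the index by $(c)$, applying $(a)$ first whenever the divisibility fails. By induction, the complex reached at an index $j$ with $j_0<j<s$ is $T_j(\up c{b_j},\lambda_{b_j})$, up to a unit in the second argument. Indeed $(c)$ multiplies that argument by $\tau_j$, while $(a)$ resets it to 1 exactly when $\up c{b_{j+1}}\neq\up c{b_j}$. The process ends with $(d)$. It gives
\[
T_0(c,0)\simeq V_{j_0}(c)\ \oplus\ V_{s-1}[1](N)\ \oplus\bigoplus_{i=j_0}^{s-2}V_i^+[1](\up c{b_{i+1}})\ \oplus\bigoplus_{\substack{j_0<j<s\\ \epsilon_{b_j}=1}}C(\lambda_{b_j})\otimes V_j(\up c{b_j}).
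\]
By (\ref{V}), $V_{j_0}=V_{s-1}\oplus\bigoplus_{i=j_0}^{s-2}V_i^+$. The complex $V_{s-1}$ has zero differential and Poincar\'e series $1/(1-t^2z^N)$, where $t$ counts the degree and $z$ the weight. Its two occurrences give the free part of the homology.

For $j\geq1$ the module $V_j$ has Poincar\'e series $G_{b_j}$. By Lemma \ref{digits} its differential is divisible by $\tau_0\cdots\tau_{j-1}$, hence by $\tau_{j-1}$ and by $\lambda_{b_j}$. For $\lambda$ equal to either of these, the homology of $C(\lambda)\otimes V_j$ is therefore $V_j/\lambda V_j$. In particular, with $b=b_{i+1}$, the homology of $V_i^+$ is free over $\calo/\Phi_b(\zeta)$ with series $tz^bG_b/(1-t^2z^b)$. Adding up, and multiplying by $t$ to pass from $i-1$ to $i$, we obtain the terms of (\ref{Q}) with $\pi(b)=\pi$. The elements $\tau$ occurring in the other terms are units of $\calo$. This proves the formula after localization at $\mathfrak p$.

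A finitely generated torsion $R$-module is determined by its localizations, so the torsion part is as stated. In a fixed weight $a$, the torsion-free part is zero or is a single projective module $L$ of rank one. The homology in weight $a$ is that of a bounded complex of finitely generated free modules, and each $R/\tau$ has class zero in $K_0(R)$. Hence $L$ is stably free, and so it is free.\ $\Box$

\section{Divided powers and cosimplicial modules}

Let $E$ be a cosimplicial $\bk$-module, with cofaces $\fg_i$ and codegeneracies $\sg_i$. We shall use the relations
\[
\fg_j\fg_i=\fg_i\fg_{j-1}\ \ (i<j),\qquad
\sg_j\fg_i=\begin{cases}\fg_i\sg_{j-1}&(i<j),\\ I&(i=j,\,j+1),\\ \fg_{i-1}\sg_j&(i>j+1).\end{cases}
\]
We set $E^{-1}=0$, and $H(E)$ is the cohomology of $d=\sum(-1)^i\fg_i$. Give $E^{a+p-1}$ the weight $a$ in $E_p$. In weight $a$ the operator of \cite{DV} is
\[
d_p=\sum_{i=0}^{a-1}q^i\fg_i+q^a\sum_{r=0}^p(-1)^r\fg_{a+r}.
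\]
Up to and including Theorem \ref{dec}, $q$ is an arbitrary invertible element.

We use the total d\'ecalage of Illusie \cite{Ill}. For $j\geq-1$ and $a\geq0$ let $D^j_a=E^{a+j}$, and define
\[
\delta=\sum_{i=0}^aq^i\fg_i:D^j_a\to D^j_{a+1},\qquad
g=\sum_{r=0}^{j+1}(-1)^r\fg_{a+r}:D^j_a\to D^{j+1}_a .
\]
The coface relations give $g^2=0$. They give $g\delta=\delta g$, because $\fg_{a+1+r}\fg_i=\fg_i\fg_{a+r}$ for $i\leq a$. They also give the classical formula (see \cite{Kapr} and \cite[proof of Corollary 4]{DV})
\[
\delta^n=[n]!\,\delta^{(n)},\qquad
\delta^{(n)}=\sum_{0\leq i_1\leq\dots\leq i_n\leq a}q^{i_1+\dots+i_n}\fg_{i_1}\cdots\fg_{i_n}\quad\mbox{on } D^j_a .
\]
All our operators are $\mathbb Z[q]$-linear combinations of morphisms of the simplex category, and such combinations form free $\mathbb Z[q]$-modules. An identity between them which follows from the cosimplicial relations may therefore be divided by $[n]!$ before $q$ is specialized. We call this the {\sl division principle}. It shows that the $\delta^{(n)}$ make each $D^j$ a $\Gamma$-module, and that $g:D^j\to D^{j+1}$ is $\Gamma$-linear.

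One has $(E_p)_a=D^{p-1}_a$, and also $(E_p)_a=D^p_{a-1}$ if $a\geq1$. Let $\delta'$ be the operator $\delta$ of $D^p$ transported to $E_p$ by the second identification and extended by zero in weight $0$. Regard $g:D^{p-1}_a\to D^p_a$ also as a map $(E_p)_a\to(E_p)_{a+1}$. Then $d_p=\delta'+q^ag$ in weight $a$. The next lemma is a divided form of \cite[Lemma 8 $(i)$]{DV}.

\begin{lemma}\label{dp}
For $n\geq1$ define $d_p^{(n)}=\delta'^{(n)}+q^a\delta'^{(n-1)}g$ in weight $a$. Then $d_p^n=[n]!\,d_p^{(n)}$. These operators make $E_p$ a $\Gamma$-module, and $g:E_p\to D^p$ is $\Gamma$-linear.
\end{lemma}

\begin{proof}
One can also write $d_p=\delta-q^ag$, with $\delta:D^{p-1}_a\to D^{p-1}_{a+1}$ and $g:D^{p-2}_{a+1}\to D^{p-1}_{a+1}$; the second term is absent if $p=0$. Hence $gd_p=g\delta=\delta g$. It follows that $d_p^{n+1}=\delta'd_p^n+q^{a+n}\delta'^ng$ in weight $a$. By induction, $d_p^n=\delta'^n+[n]q^a\delta'^{n-1}g$. The division principle gives the rest.
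\end{proof}

\begin{theorem}\label{dec}
Let $K$ be the part of positive weight of the kernel of $g:E_p\to D^p$. Consider the complex of $\Gamma$-modules
\[
\cald:\qquad 0\to K\to E_p\stackrel g\to D^p\stackrel g\to D^{p+1}\stackrel g\to\cdots,
\]
with $E_p$ in degree $p-1$.\\
$(i)$ In weight $0$, $\cald$ is the complex $E^{\geq p-1}=(E^{p-1}\stackrel d\to E^p\stackrel d\to\cdots)$.\\
$(ii)$ In each weight $a\geq1$, $\cald$ is a contractible complex of $\bk$-modules.\\
$(iii)$ Every term other than $E_p$ is a direct summand of an induced module.
\end{theorem}

\begin{proof}
Assertion $(i)$ is clear. For $a\geq1$ let $\sigma=\sg_{a-1}:D^j_a\to D^{j-1}_a$, with $\sigma=0$ on $D^{-1}_a$. One has $\sg_{a-1}\fg_a=I$ and $\sg_{a-1}\fg_{a+r}=\fg_{a+r-1}\sg_{a-1}$ for $r\geq1$. Thus $\sigma g+g\sigma=I$, which proves $(ii)$.

For $j\geq0$ let $h=\sg_a:D^j_{a+1}\to D^j_a$, with $h=0$ on $D^j_0$. On $D^j_a$ one finds $h\delta=\delta h+q^a$, whence $h\delta^n=\delta^nh+[n]q^a\delta^{n-1}$. By the division principle and Lemma \ref{weyl}, $D^j$ is induced.

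If $p=0$, then $K=0$. If $p\geq1$, then $K_a$ is the image of the projector
\[
g\sigma=\sum_{r=0}^{p-1}(-1)^r\fg_{a+r}\sg_{a-1}
\]
of $(E_p)_a=D^p_{a-1}$. For $i\leq a-1$ one has $\fg_{a+1+r}\sg_a\fg_i=\fg_i\fg_{a+r}\sg_{a-1}$. So these projectors commute with $\delta'$, hence with the $\delta'^{(n)}$. On $K$ one has $d_p^{(n)}=\delta'^{(n)}$. Therefore $K$ is a direct summand of $D^p$ with its weights raised by one.
\end{proof}

For $\tau\in R$ let $H^j(E;\tau)$ be the {\sl ordinary cohomology of $E$ modulo $\tau$}, that is, the cohomology of the cone of multiplication by $\tau$ on $(E,d)$. It fits into an exact sequence
\[
0\to H^j(E)/\tau H^j(E)\to H^j(E;\tau)\to\ker\big(\tau:H^{j+1}(E)\to H^{j+1}(E)\big)\to0 .
\]
It equals $H^j(E/\tau E)$ when $\tau$ is injective on $E$. We can now state the main result, in which $H^n_{[m]}(E_p)$ is the component of $H_{[m]}(E_p)$ coming from $E^n$.

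\begin{theorem}\label{mainthm}
Assume only that $\Phi_N(q)=0$. Let $E$ be a cosimplicial $\bk$-module, $p\in\mathbb N$ and $1\leq m\leq N-1$. Then $H^{p-1}_{[m]}(E_p)\simeq\ker(d:E^{p-1}\to E^p)$, and for every $a\geq1$ there is an isomorphism, natural in $E$,
\[
H^{a+p-1}_{[m]}(E_p)\simeq\mathcal M_a(E)\ \oplus\ \bigoplus_{i\geq1}\bigoplus_\tau H^{i+p-1}(E;\tau)^{\nu_{N-m}(i,a,\tau)} .
\]
Here $\mathcal M_a(E)$ is given by $(\ref{main})$ and the multiplicities by $(\ref Q)$.
\end{theorem}

\begin{proof}
Consider the double complex $\calt\otimes_A\cald$ in a fixed weight $a\geq 0$. By Lemma \ref{complete}$(iii)$ it is bounded below in both directions, so its cohomology can be computed along either of them.

By Theorem \ref{dec}$(iii)$ and Lemma \ref{complete}$(ii)$, all the complexes $\calt\otimes_A\cald^j$ with $j\neq p-1$ are acyclic. The total cohomology in degree $p-1$ is therefore $H^0(\calt\otimes_AE_p)_a=H^{a+p-1}_{[m]}(E_p)$.

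On the other hand, the part of positive weight of $\cald$ is an exact subcomplex of $\Gamma$-modules, and it stays exact after tensoring with each free module $\calt^i$. The quotient is $E^{\geq p-1}$, on which $I_1$ acts by zero. Hence
\[
H^{a+p-1}_{[m]}(E_p)\simeq H^{p-1}\big((\calt\otimes_AR)_a\otimes_RE^{\geq p-1}\big).
\]
For $a=0$ the first factor is $R$ in degree 0, which gives the first assertion. For $a\geq1$ it is $U_a$. As $U_a$ lies in degrees $\leq-1$, we may replace $E^{\geq p-1}$ by the whole complex $(E,d)$.

A bounded complex of finitely generated free modules over a Dedekind ring is homotopy equivalent to the direct sum of shifted projective resolutions of its cohomology modules. We choose such an equivalence for $U_a$, independently of $E$. A summand $R$ of $H^{-i}(U_a)$ then contributes $H^{i+p-1}(E)$, and a summand $R/\tau$ contributes $H^{i+p-1}(E;\tau)$. Lemma \ref{complete}$(iv)$ and Proposition \ref{tor}, with $c=N-m$, complete the proof.
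\end{proof}

Under $(A_1)$ every $\tau$ in (\ref{Q}) is invertible in $\bk$ and $H_{[m]}=H_{(m)}$, so we recover \cite[Theorem 3]{DV}. In general, by (\ref{incl}), Theorem \ref{mainthm} computes a canonical subquotient of $H_{(m)}$. For a given $m$ it also yields the exact range of validity of (\ref{main}).

\begin{corollary}\label{range}
Assume $\Phi_N(q)=0$, and fix $m$ and $p$. The following are equivalent.\\
$(a)$ $H^{a+p-1}_{[m]}(E_p)\simeq\mathcal M_a(E)$ for all cosimplicial $\bk$-modules $E$ and all $a\geq1$.\\
$(b)$ $\Phi_b(q)$ is invertible for every $b\in\Dg$ which does not divide $m$.\\
When they hold, $H_{[m]}(E_p)=\ker d_p^{(m)}/\im d_p^{(N-m)}$.
\end{corollary}

\begin{proof}
An element of $\Dg$ divides $m$ if and only if it divides $N-m$. So $(b)$ makes every $\tau$ occurring in $Q_{N-m}$ invertible, and this implies $(a)$.

Conversely, let $b\in\Dg$ with $b\nmid m$, and suppose that $\Phi_b(q)$ vanishes in a residue field $\kappa$ of $\bk$. Choose $(i,a)$ with $\nu_{N-m}(i,a,\Phi_b(\zeta))>0$. By the Dold--Kan correspondence there is an $E$ whose normalized complex is $\kappa$ in degree $i+p-1$. By Theorem \ref{mainthm}, the two sides of $(a)$ then have different finite dimensions.

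Finally, for $m\leq j<N$, the coefficient $\qb jm$ is a product of factors $\Phi_b(q)$ with $b<N$ and $b\nmid m$. Those with $b\notin\Dg$ come from units of $R$. Under $(b)$, $x^{(j)}$ is therefore a multiple of $x^{(m)}$ in $\Gamma$. The same holds with $N-m$ in place of $m$.
\end{proof}

\noindent{\bf Example 1: Prime powers.} If $N=\pi^s$ and $\pi^{s-1}$ divides $m$, condition $(b)$ is empty. So (\ref{main}) holds for $\ker d_p^{(m)}/\im d_p^{(N-m)}$ over $\mathbb Z[\zeta]$, and over $\mathbb Z/\pi\mathbb Z$ with $q=1$. The latter case extends the theorem of Mayer and Spanier from primes to prime powers. For instance, over $\mathbb Z/2\mathbb Z$ and for $m$ a power of 2, the sum of all increasing injections omitting $m$ vertices is a differential of degree $m$. Its cohomology is $H^j(E)$ in degree $m(j+1)-1$, and zero in the other degrees. The dual operators, acting on the nondegenerate faces of a simplex, were studied by Wildon \cite{Wil}.\medskip

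\noindent{\bf Example 2: $N=4$.} Here $\Dg=\{2\}$ and $Q_2=0$, while
\[
Q_1=\frac{tz^2(1+tz)}{(1-t^2z^2)(1-t^2z^4)}\,\langle1+\zeta\rangle,\qquad Q_3=tz^3Q_1 .
\]
Thus $H^1_{[3]}(E_0)\simeq H^0(E;1+\zeta)$, in a degree where (\ref{main}) gives zero. For the constant cosimplicial module $R$ this group is $R/(1+\zeta)$. One sees it directly, since $E_0=\oplus_{a\geq1}Rx^{(a)}$ and $x^{(1)}x^{(1)}=(1+\zeta)x^{(2)}$.

\section{The cohomology without divided powers}

We first show that the passage from $H_{(m)}$ to $H_{[m]}$ cannot be avoided.

\begin{proposition}
Suppose that $(A_0)$ holds and that $(A_1)$ does not. Then for all $m$ and $p$ there is a cosimplicial module $E$ with $H(E)=0$, $E^{p-1}=0$ and $H_{(m)}(E_p,d_p)\neq0$.
\end{proposition}

\begin{proof}
There is a residue field $\kappa$ of $\bk$ in which the least $\ell\geq1$ with $[\ell]=0$ is smaller than $N$. In $\kappa$ one has $[n]=0$ if and only if $\ell\mid n$, so $N\geq2\ell$. Let $E$ have as normalized complex the identity $\kappa\to\kappa$ in degrees $p$, $p+1$. By Lemma \ref{dp}, $d_p^\ell=0$ on $E_p\neq0$. If $m<\ell$, then $H_{(m)}=\ker d_p^m\neq0$. If $m\geq\ell$, then $H_{(m)}=E_p/\im d_p^{N-m}\neq0$.
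\end{proof}

Over the cyclotomic integers, $H_{[m]}$ is obtained by removing exactly the classes which come from acyclic modules.

\begin{proposition}
Let $\bk=R$, $q=\zeta$ and $n\geq p$. Let $F\to E$ be a surjection of torsion-free cosimplicial modules with $H(F)=0$. Then the sequence
\[
H^n_{(m)}(F_p,d_p)\to H^n_{(m)}(E_p,d_p)\to H^n_{[m]}(E_p)\to0
\]
is exact. Consequently, on torsion-free cosimplicial modules, $H^n_{[m]}$ is the largest natural quotient of $H^n_{(m)}$ which vanishes whenever the ordinary cohomology vanishes.
\end{proposition}

\begin{proof}
In the absence of torsion $Z_{(m)}=Z_{[m]}$, since $[j]!\neq0$ for $j<N$. So $H_{(m)}(E_p)$ maps onto $H_{[m]}(E_p)$ with kernel $B_{[m]}/B_{(m)}$. By Theorem \ref{mainthm}, $Z^n_{(m)}(F_p)=B^n_{[m]}(F_p)$, and this module maps onto $B^n_{[m]}(E_p)$. This proves exactness. For the last assertion, note that such an $F$ always exists, because every cochain complex is a quotient of a direct sum of complexes $R\stackrel=\to R$.
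\end{proof}

We now assume only $(A_0)$. Since $H_{(m)}$ commutes with localization, we take $\bk$ local. Let $\ell\geq2$ be the least positive integer such that $[\ell]$ is not invertible. Then $[n]$ is invertible if and only if $\ell\nmid n$; in particular $\ell$ divides $N$. Let $S$ be the set of positive integers not divisible by $\ell$. For $b\in S$ set
\[
W_b=E^{b+p-1}\Big/\sum_{b'\in S,\ b'<b}d_p^{(b-b')}E^{b'+p-1}.
\]

\begin{theorem}\label{undiv}
Let $\bk$ be local and $[N]=0$. If $a\in S$ and $a+m\in S$, then $E^{a+p-1}\simeq\oplus_{b\in S,\,b\leq a}W_b$ and
\[
H^{a+p-1}_{(m)}(E_p,d_p)\simeq\bigoplus_{b\in S,\ b\leq a}\frac{\{w\in W_b:\ [a-b+1][a-b+2]\cdots[a-b+m]\,w=0\}}{[a-b][a-b-1]\cdots[a-b-N+m+1]\,W_b},
\]
where the denominator is zero if $a-b<N-m$.
\end{theorem}

\begin{proof}
Let $n=a+m$. Call {\sl $S$-module} a family of $\bk$-modules $M_j$, for $j\in S$ and $j\leq n$, with operators $x^{(j'-j)}:M_j\to M_{j'}$ which compose as in $\Gamma$. Let $L_b(W)$ be the $S$-module obtained by restricting $\Gamma\otimes W$, with $W$ placed in weight $b$. Below, projective means projective relative to the $\bk$-split exact sequences.

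For $b\in S$, $b\leq n$, one has $\Hom(L_b(W),M)=\Hom_\bk(W,M_b)$, so $L_b(W)$ is projective. If $\ell\mid b$, multiplication by $x^{(1)}$ is an isomorphism $L_{b+1}(W)\to L_b(W)$, because in weight $j\in S$ it is multiplication by the unit $[j-b]$. Hence every induced $\Gamma$-module restricts to a projective $S$-module.

The natural map $\oplus_{b\in S}L_b(M_b)\to M$ is a $\bk$-split surjection, and it is bijective in the lowest weight of $M$. Iterating, we see that every $S$-module has projective dimension at most $n$. By Theorem \ref{dec}, the restriction of $E_p/K$ is an $n$-th syzygy, so it is projective. The restriction of $K$ is projective too. Hence so is the restriction $M$ of $E_p$.

Write $M\oplus M'=\oplus_{b\in S}L_b(W'_b)$. The projection $M_b\to W_b$ is a retract of a split surjection, so it splits; the same holds for $M'$. Sections of these projections define a map $\oplus_bL_b(W_b)\to M$ and a similar map for $M'$. Their direct sum is an endomorphism of $\oplus_bL_b(W'_b)$ which is unipotent and triangular, hence invertible. Thus $M\simeq\oplus_bL_b(W_b)$.

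The weight $a+m-N$ is negative or belongs to $S$. So $H^{a+p-1}_{(m)}$ can be computed in $M$, using $d_p^j=[j]!\,x^{(j)}$. On the summands $L_b(W_b)$ this gives the stated quotients.
\end{proof}

When $\ell=N$ all these quotients are zero, and Theorem \ref{undiv} reduces to the third line of (\ref{main}). When $\ell<N$ they depend on the size of the modules $E^n$. For instance, if the $E^n$ are free of finite rank, the ranks of the $W_b$ are the successive differences of the ranks of the $E^{b+p-1}$, $b\in S$.

\section{Further results and perspectives}

The proofs of Theorems \ref{dec} and \ref{mainthm} use only kernels, cokernels and direct sums which are finite in each degree and weight. They are therefore valid in every $\bk$-linear abelian category. In the opposite of the category of modules they give the corresponding statements for simplicial modules, with $m$ and $N-m$ exchanged. In particular they apply to singular homology and to Hochschild homology. The codegeneracies cannot be dropped: already over $\mathbb C$, the generalized homology of the nondegenerate simplices depends on the triangulation, see for instance \cite{KaW}.

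Theorem \ref{dec} does not require $q$ to be a root of unity. Let $L$ be a $\Gamma$-module which is $\bk$-free in each weight, and let $F$ be its normalized bar resolution. Replace $\calt$ by $F$ in the proof of Theorem \ref{mainthm}. The terms of $\cald$ other than $E_p$ now contribute only in total degrees $\geq p-2$. Hence, for every invertible $q$ and every $i\geq2$,
\[
\Tor_i^\Gamma(L,E_p)_a\simeq H^{p-1-i}\big((F\otimes_\Gamma\bk)_a\otimes E^{\geq p-1}\big).
\]
For $L=\bk$, the complex $(F\otimes_\Gamma\bk)_a$ computes the cohomology of the braid group on $a$ strands with the generators acting by $-q$, see \cite{Mar} and \cite[Section 2]{Cal}. The congruences $a\equiv0,1$ modulo $N$, which govern that cohomology at a primitive $N$-th root of unity in characteristic zero, are those of (\ref{main}) for $m=N-1$.

What remains open is a closed formula for the undivided groups $H^{a+p-1}_{(m)}$ when $(A_1)$ fails and $\ell$ divides $a$ or $a+m$. Under $(A_\Phi)$, Theorem \ref{mainthm} gives a canonical subquotient of them in these degrees as well, but we have not determined the rest.

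\begin{thebibliography}{Kapr}

\bibitem[Cal]{Cal} F. Callegaro. The homology of the Milnor fiber for classical braid groups. {\sl Algebr. Geom. Topol.} {\bf 6} (2006) 1903--1923.

\bibitem[D-V]{DV} M. Dubois-Violette. $d^N=0$. q-alg/9710021 (we use the numbering of this version). Published as: $d^N=0$: generalized homology, {\sl K-Theory} {\bf 14} (1998) 371--404.

\bibitem[Ill]{Ill} L. Illusie. Complexe cotangent et d\'eformations II. Lecture Notes in Math. 283, Springer 1972.

\bibitem[Kapr]{Kapr} M.M. Kapranov. On the $q$-analog of homological algebra. q-alg/9611005.

\bibitem[KaW]{KaW} D. Karaguler, G.-W. Wei. Mayer path homology. arXiv:2605.16525.

\bibitem[KW]{KW} C. Kassel, M. Wambst. Alg\`ebre homologique des $N$-complexes et homologie de Hochschild aux racines de l'unit\'e. q-alg/9705001.

\bibitem[Kho]{Kho} M. Khovanov. Hopfological algebra and categorification at a root of unity: the first steps. math/0509083.

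\bibitem[Mar]{Mar} N.S. Markaryan. Homology of braid groups with nontrivial coefficients. {\sl Math. Notes} {\bf 59} (1996) 611--617.

\bibitem[May]{May} W. Mayer. A new homology theory I, II. {\sl Ann. of Math.} {\bf 43} (1942) 370--380 and 594--605.

\bibitem[NS]{NS} R. Nagpal, A. Snowden. The module theory of divided power algebras. arXiv:1606.03431.

\bibitem[Qi]{Qi} Y. Qi. Hopfological algebra. arXiv:1205.1814.

\bibitem[Spa]{Spa} E.H. Spanier. The Mayer homology theory. {\sl Bull. Amer. Math. Soc.} {\bf 55} (1949) 102--112.

\bibitem[Tate]{Tate} J. Tate. Homology of Noetherian rings and local rings. {\sl Illinois J. Math.} {\bf 1} (1957) 14--27.

\bibitem[Wil]{Wil} M. Wildon. The multistep homology of the simplex and representations of symmetric groups. arXiv:1803.00465.

\end{thebibliography}
\end{document}
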